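# Prequantization without curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lerman and Malkin proved that on any stack, circle bundles with connection are equivalent to differential characters. A differential character is a holonomy function together with a curvature form and a Stokes formula relating the two. We show, in every degree and on every higher stack, that the form and the formula follow from smoothness and independence of parametrization. We also classify all smooth, local, diffeomorphism-invariant functionals on closed oriented $n$-manifolds mapping to a stack. After normalization they are exactly the holonomies of higher circle bundles with connection when $n\le4$, and this fails for every $n\ge5$. The main tool is that every smooth diffeomorphism-invariant function on a mapping space has a smooth variational derivative and is invariant under thin homotopy.

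## 1. Introduction

Throughout, $\mathbb T=\mathbb R/\mathbb Z$ and $n\geq1$. Maps of manifolds and singular chains are smooth. Components of a manifold may have different dimensions.

A *stack* is an $\infty$-sheaf on the site of manifolds. This includes orbifolds, Lie groupoids, diffeological spaces and all stacks considered in [LM]. We write $BX$ for the homotopy type of a stack $X$ [BBP]. A form on $X$ is a compatible family of forms on the manifolds mapping to $X$.

Let $\mathbf B^n_\nabla\mathbb T$ be the stack associated with the Deligne complex $C^\infty(-,\mathbb T)\to\Omega^1\to\dots\to\Omega^n$. Its objects are circle bundles with connection for $n=1$, and $(n-1)$-gerbes with connection in general. Put $\hat H^{n+1}(X)=\pi_0\operatorname{Map}(X,\mathbf B^n_\nabla\mathbb T)$.

For a closed $n$-manifold $\Sigma$, a function $h$ on $C^\infty(\Sigma,M)$ is *smooth* if $p\mapsto h(\phi_p)$ is smooth for every finite-dimensional smooth family $\phi:P\times\Sigma\to M$. A homotopy $[0,1]\times\Sigma\to M$ is *thin* if its differential has rank at most $n$ everywhere.

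### 1.1 Previous results

A *differential character* [CS] is a homomorphism $\chi:Z_n(M)\to\mathbb T$ for which there is an $(n+1)$-form $\omega$ with
$$\chi(\partial c)=\int_c\omega \pmod{\mathbb Z}\qquad\text{for all }c\in C_{n+1}(M).\tag{1}$$
The Prequantization Theorem of Lerman and Malkin [LM] says that, for $n=1$, the stack $\mathcal{DC}^2_2$ of differential characters is equivalent to $\mathbf B^1_\nabla\mathbb T$. The strongest related results known to me fall into three groups.

1. **The curvature is assumed.** The theorem holds in all degrees and on higher stacks, by Hopkins–Singer [HS] and Bunke–Nikolaus–Völkl [BNV]. The analogue of (1) is part of the definition of the field theories classified by Bunke–Turner–Willerton [BTW]. Yamashita and Yonekura [YY] classify partition functions under this formula, which they adopt as a physical hypothesis.

2. **Thin invariance is assumed.** Bundles with connection are recovered from smooth thin-invariant holonomy or transport on manifolds [Ba, CP], diffeological spaces [Wa] and differentiable stacks [CLW]. For gerbes see [MP]. Bunk and Waldorf [BW] likewise treat thin invariance as an additional property of a smooth field theory.

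3. **Data on manifolds with boundary or corners are assumed.** For $n=1$, transport along open paths determines a connection without a thinness hypothesis (Freed [Fr, Appendix B], Berwick-Evans–Pavlov [BP], Ludewig–Stoffel [LS]). Grady and Pavlov [GP] identify fully extended field theories with target $\mathbf B^n\mathbb T$ with gerbes with connection. There is also a synthetic description of forms as functionals on cubes [FL].

We make none of these three assumptions.

### 1.2 New results

Call a homomorphism $\chi:Z_n(M)\to\mathbb T$ a *smooth character* if it satisfies two conditions.

* **(T)** For every map $f:N\to M$ from an $n$-manifold, $\chi(f_*z)$ depends only on the homology class of $z\in Z_n(N)$.
* **(S)** The function $\phi\mapsto\chi(\phi_*[S^n])$ on $C^\infty(S^n,M)$ is smooth.

Condition (T) expresses independence of the triangulation. Let $K_n(M)$ be the complex
$$C^0(M;\mathbb T)\to\dots\to C^{n-1}(M;\mathbb T)\to\{k\in C^n(M;\mathbb T): k|_{Z_n(M)}\text{ is a smooth character}\}.$$
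Let $\mathcal K_n(M)$ be its Dold–Kan $n$-groupoid, whose objects are the elements of the last term. No differential form occurs in this definition.

**Theorem A (prequantization).** *Let $n\ge1$.*

*(a) A homomorphism $Z_n(M)\to\mathbb T$ is a smooth character if and only if it is a differential character.*

*(b) $\mathcal K_n$ is a stack equivalent to $\mathbf B^n_\nabla\mathbb T$. Hence $\operatorname{Map}(X,\mathcal K_n)\simeq\operatorname{Map}(X,\mathbf B^n_\nabla\mathbb T)$ for every stack $X$.*

The new point is (a). Part (b) then follows by the methods of [LM, HS, BNV].

The next theorem starts from less data, namely values on closed manifolds only. A *local action* on a stack $X$ assigns $h(\Sigma,x)\in\mathbb T$ to each closed oriented $n$-manifold $\Sigma$ with a map $x:\Sigma\to X$. We require $h(\emptyset)=0$ and the following.

* **Invariance.** $h$ is invariant under orientation-preserving diffeomorphisms and under isomorphisms of $x$.
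* **Smoothness.** $p\mapsto h(\Sigma,x_p)$ is smooth for every $x:P\times\Sigma\to X$.
* **Gluing.** Let $A,A',B,B'$ be compact oriented collared $n$-manifolds with $\partial A=\partial A'=Y=-\partial B=-\partial B'$. Give them maps to a manifold $M$ which, on the collars, are pulled back from one map $Y\to M$. Then for every $M\to X$,
$$h(A\cup B)+h(A'\cup B')=h(A\cup B')+h(A'\cup B).\tag{2}$$

The partition function of a unitary invertible field theory satisfies (2), because the state space of $Y$ is a line.

Call $h$ *reduced* if it vanishes on maps that factor through a point. Let $\operatorname{Act}_n(X)$ be the group of reduced local actions. Write $MSO_n$ for oriented bordism, and $\overline{MSO}_n$ for its quotient by the classes of locally constant maps.

**Theorem B (classification of local actions).** *Let $X$ be any stack and $n\ge1$.*

*(a) Every local action $h$ has a unique curvature $\omega\in\Omega^{n+1}(X)$, meaning that*
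$$h(H_1)-h(H_0)=\int_{[0,1]\times\Sigma}H^*\omega\pmod{\mathbb Z}\tag{3}$$
*for every homotopy $H:[0,1]\times\Sigma\to M\to X$. The form $\omega$ is closed.*

*(b) Every local action is uniquely a sum $h_0+\tilde h$ of local actions, where $\tilde h$ is reduced and the value of $h_0$ on a connected $\Sigma$ depends only on $\Sigma$ and the component of $BX$ that it meets. For every compact oriented $(n+1)$-manifold $W$ and $F:W\to M\to X$,*
$$\tilde h(\partial W,F)=\int_WF^*\omega\pmod{\mathbb Z}.\tag{4}$$

*(c) Curvature and periods give an exact sequence*
$$0\to\operatorname{Hom}(\overline{MSO}_n(BX),\mathbb T)\to\operatorname{Act}_n(X)\to\Omega^{n+1}_{\rm cl}(X)\to\operatorname{Hom}(MSO_{n+1}(BX),\mathbb T).$$

*(d) For $n\le4$, holonomy is an isomorphism $\hat H^{n+1}(X)\cong\operatorname{Act}_n(X)$. For each $n\ge5$ it is not surjective when $X=S^{n-4}$.*

Part (b) proves the hypothesis of [YY] for reduced oriented actions whose fields are maps to a stack. Such fields include sigma-model fields and gauge fields, but not Riemannian metrics.

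Both theorems rest on a result about a single mapping space. Call a function $h$ on $C^\infty(\Sigma,M)$ *disc-local* if
$$h(\tilde\phi)-h(\phi)=h(\tilde\phi')-h(\phi')$$
whenever $\phi=\phi'$ on an open set $D\cong\mathbb R^n$, and $\tilde\phi,\tilde\phi'$ arise from $\phi,\phi'$ by the same modification in a compact subset of $D$.

**Theorem C (automatic curvature).** *Let $\Sigma$ be a closed connected oriented $n$-manifold. Let $h:C^\infty(\Sigma,M)\to\mathbb T$ be smooth and invariant under the group $\operatorname{Diff}_0(\Sigma)$ of diffeomorphisms isotopic to the identity.*

*(a) $h$ is invariant under thin homotopies. The same holds for real- or complex-valued $h$.*

*(b) If $h$ is disc-local, there is a unique $\omega\in\Omega^{n+1}(M)$ satisfying (3), and $\omega$ is closed.*

Part (a) assumes no locality or multiplicativity. To my knowledge it is new even for loops. Disc-locality is a form of the additivity condition of [BDLR]. There, smoothness of the variational derivative is a separate hypothesis, whereas here we prove it.

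Section 5 applies these theorems to Chern–Simons actions and to nonabelian holonomy.

## 2. Proof of Theorem C

Fix a complete metric on $M$. For $v\in\Gamma(\phi^*TM)$ put $dh_\phi(v)=\frac d{dt}\big|_0h(\exp_\phi tv)$. We use three standard facts about smooth functions on the Fréchet manifold $C^\infty(\Sigma,M)$ [KM, §§3, 42]:

* $dh_\phi$ is a continuous linear functional;
* $\frac d{dt}h(\phi_t)=dh_{\phi_t}(\partial_t\phi_t)$;
* $dh_{\phi_p}(v_p)$ is smooth in $p$ for smooth families $(\phi_p,v_p)$.

For $\psi\in\operatorname{Diff}_0(\Sigma)$ and a vector field $\xi$ on $\Sigma$, invariance gives
$$dh_{\phi\circ\psi}(v\circ\psi)=dh_\phi(v),\qquad dh_\phi(d\phi(\xi))=0.\tag{5}$$

A priori $dh_\phi$ is only a distribution. We prove that it is smooth by letting diffeomorphisms degenerate to a map that collapses a disc.

**Lemma 1.** *There is a unique $E_\phi\in\Omega^n(\Sigma;\phi^*T^*M)$ with $dh_\phi(v)=\int_\Sigma E_\phi(v)$. For a smooth family $(\phi_p,v_p)$, the form $E_{\phi_p}(v_p)$ is jointly smooth on $P\times\Sigma$.*

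*Proof.* Consider the distributions $T_p(f)=dh_{\phi_p}(fv_p)$. Fix a chart $\mathbb R^n\subset\Sigma$ with open unit ball $O$. By local frames and partitions of unity, it suffices to show that $T_p|_O$ is given by a smooth function on $P\times O$.

Choose a smooth nondecreasing function $\lambda$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $\epsilon\in\mathbb R$ put
$$\psi_\epsilon(y)=\bigl(\epsilon+(1-\epsilon)\lambda(|y|)\bigr)y,$$
and extend $\psi_\epsilon$ to $\Sigma$ by the identity. For $0<\epsilon\le1$ its radial profile has positive derivative, and $\psi_1=\mathrm{id}$. Hence $\psi_\epsilon\in\operatorname{Diff}_0(\Sigma)$ for these $\epsilon$.

Choose $\beta\in C_c^\infty(\mathbb R^n)$ equal to $1$ on $2O$. For $x\in O$ let $\tau_x$ be the time-one flow of the vector field $y\mapsto\beta(y)x$. Put $\psi_{x,\epsilon}=\tau_x\circ\psi_\epsilon$. This is a smooth family of maps $\Sigma\to\Sigma$ for all $(x,\epsilon)\in O\times\mathbb R$. For $0<\epsilon\le1$ it lies in $\operatorname{Diff}_0(\Sigma)$, and $\psi_{x,\epsilon}(y)=x+\epsilon y$ on $O$.

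Choose $\rho\in C_c^\infty(O)$ with $\int\rho=1$. The function
$$G(p,x,\epsilon)=dh_{\phi_p\circ\psi_{x,\epsilon}}\bigl(\rho\cdot(v_p\circ\psi_{x,\epsilon})\bigr)$$
is smooth on $P\times O\times\mathbb R$, including at $\epsilon=0$. For $0<\epsilon\le1$, (5) gives
$$G(p,x,\epsilon)=T_p\bigl(\rho((\,\cdot-x)/\epsilon)\bigr).$$
Put $\rho_\epsilon=\epsilon^{-n}\rho(\cdot/\epsilon)$. For $f\in C_c^\infty(O)$ we obtain
$$\epsilon^{-n}\int f(x)\,G(p,x,\epsilon)\,dx=T_p(f*\rho_\epsilon)\longrightarrow T_p(f)\qquad(\epsilon\downarrow0).$$
The integral on the left is a smooth function of $\epsilon\in\mathbb R$. So its Taylor coefficients at $0$ of order less than $n$ vanish, and its $n$-th coefficient is $T_p(f)$. That is,
$$T_p(f)=\int f(x)\,\frac1{n!}\,\partial_\epsilon^nG(p,x,0)\,dx.\qquad\square$$

**Lemma 2.** *$E_\phi(x)$ annihilates the image of $d\phi_x$. If $d\phi_x$ is not injective, then $E_\phi(x)=0$.*

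*Proof.* By (5), $\int fE_\phi(d\phi(\xi))=0$ for all functions $f$ and vector fields $\xi$. This gives the first claim.

Now let $0\ne w\in\ker d\phi_x$ and $v\in\Gamma(\phi^*TM)$. Choose a function $f$ with $f(x)=0$ and $df(w)=1$, and put $\phi_s=\exp_\phi(sfv)$. Then $\phi_s(x)=\phi(x)$ and $d\phi_s(w)=sv(x)$. By the first claim, $E_{\phi_s}(x)$ annihilates $v(x)$ for $s\ne0$. Let $s\to0$ and use Lemma 1. $\square$

**Proof of (a).** Let $H$ be thin. At each $(t,x)$, either $d(H_t)_x$ is not injective or $\partial_tH$ lies in its image. By Lemma 2, $E_{H_t}(\partial_tH)=0$, so $\frac d{dt}h(H_t)=0$. The argument uses only $dh$, so it also applies to real- and complex-valued functions. $\square$

**Proof of (b).** *Step 1: dependence on germs.* Suppose $\phi=\phi'$ on a disc $D$. Apply disc-locality to the modification $\exp_\phi(tv)$, with $v$ supported in $D$, and differentiate in $t$. This gives $E_\phi=E_{\phi'}$ on $D$.

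Fix an oriented chart $c:\mathbb R^n\to\Sigma$ and a smooth map $\pi:\Sigma\to\mathbb R^n$ equal to $c^{-1}$ near $c(0)$. For $u:\mathbb R^n\to M$ define $e(u)\in T^*_{u(0)}M$ by
$$(c^*E_{u\circ\pi})_0=e(u)\,dy_1\wedge\dots\wedge dy_n.$$
Then $e(u)$ depends only on the germ of $u$ at $0$. By Lemma 1 it is smooth in smooth families.

By the disc theorem [Hi, Ch. 8, Theorem 3.1], any oriented chart $c'$ agrees near $0$ with $\psi\circ c$ for some $\psi\in\operatorname{Diff}_0(\Sigma)$. By (5), $E_{\phi\circ\psi}=\psi^*E_\phi$. Therefore
$$(c'^*E_\phi)_0=e(\phi\circ c')\,dy_1\wedge\dots\wedge dy_n\tag{6}$$
for every oriented chart $c'$. Taking $c'(y)=c(\epsilon y)$ gives
$$e(u(\epsilon\,\cdot))=\epsilon^ne(u)\qquad(\epsilon>0).\tag{7}$$

*Step 2: the form.* We use a scaling argument of the kind familiar from the theory of natural operators [KMS, §24]. Work in a chart $\mathbb R^d\subset M$. Since only germs matter, we may assume that $u$ takes values in this chart. Write
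$$u(y)=m+\sum_iy_ig_i(y),\qquad a_i:=g_i(0)=\partial_iu(0),$$
with $g_i$ smooth. Consider the smooth function
$$\Phi(s_1,\dots,s_n;\epsilon)=e\Bigl(y\mapsto m+\sum_is_iy_i\,g_i(\epsilon y)\Bigr).$$
By Lemma 2 it vanishes whenever some $s_i=0$. Hence $\Phi=s_1\cdots s_n\Psi$ with $\Psi$ smooth. Equation (7) says that $e(u)=\Psi(\epsilon,\dots,\epsilon;\epsilon)$ for all $\epsilon>0$. Letting $\epsilon\to0$, we get
$$e(u)=\Psi(0;0)=\partial_{s_1}\cdots\partial_{s_n}\big|_{s=0}\ \ell_m(s_1a_1,\dots,s_na_n),$$
where $\ell_m(b_1,\dots,b_n)=e(y\mapsto m+\sum y_ib_i)$.

The function $\ell$ is smooth in $(m,b)$. So the last expression is multilinear in $a_1,\dots,a_n$ and smooth in $m$. Thus
$$\omega_m(v,\partial_1u(0),\dots,\partial_nu(0))=e(u)(v)$$
defines a smooth covariant tensor $\omega$, independently of the chart on $M$. By Lemma 2 it vanishes when two arguments coincide. Hence $\omega$ is an $(n+1)$-form.

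By (6), $E_\phi(v)=\omega(v,d\phi\,\cdot,\dots,d\phi\,\cdot)$. Therefore $\frac d{dt}h(H_t)=\int_\Sigma\iota_{\partial_t}H^*\omega$, which gives (3).

*Step 3: uniqueness and closedness.* Let $k\ge1$ and $\alpha\in\Omega^{n+k}(M)$. Suppose $\int H^*\alpha\in\mathbb Z$ for every $H:[0,1]^k\times\Sigma\to M$. We claim that $\alpha=0$.

The integral over $[0,t]^k\times\Sigma$ is integer-valued and continuous in $t$, so it vanishes. Take $H=\exp_\phi(\sum t_iv_i)$, divide by $t^k$, and let $t\to0$. This gives
$$\int_\Sigma\alpha(v_1,\dots,v_k,d\phi\,\cdot,\dots,d\phi\,\cdot)=0.$$
We may multiply $v_1$ by any function, so the integrand vanishes pointwise. The values of the $v_i$ and the 1-jet of $\phi$ at a point are arbitrary. This proves the claim.

The case $k=1$ gives uniqueness. For $k=2$, Stokes' theorem and (3) on the four sides of the square show that $d\omega$ satisfies the hypothesis. So $d\omega=0$. $\square$

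## 3. Proof of Theorem A

**Proof of (a).** A differential character satisfies (T), since an $(n+1)$-form vanishes on an $n$-manifold. Applying (1) to prisms gives (3). Applying (3) to radial homotopies in the parameter space gives (S).

Conversely, let $\chi$ be a smooth character and put $h(\phi)=\chi(\phi_*[S^n])$. By (T), $h$ is $\operatorname{Diff}_0(S^n)$-invariant. It vanishes on constant maps, because they factor through $\mathbb R^n$.

To check disc-locality, take a fundamental cycle $z=z_1+z_2$ in which the chain $z_1$ lies in $D$ and the chain $z_2$ avoids the support of the modification. Then
$$\tilde\phi_*z-\phi_*z=\tilde\phi_*z_1-\phi_*z_1=\tilde\phi'_*z-\phi'_*z.$$
So Theorem C gives a closed form $\omega$ satisfying (3). It remains to prove (1) for a single simplex $\sigma:\Delta\to M$, where $\Delta\subset\mathbb R^{n+2}$ is the standard $(n+1)$-simplex. Extend $\sigma$ to a convex open neighbourhood $U$ of $\Delta$ in its affine span.

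Regard $S^n$ as the unit sphere in $\{\sum x_i=0\}\subset\mathbb R^{n+2}$. Let $\theta(t)=e^{-1/t}$ for $t>0$ and $\theta(t)=0$ for $t\le0$. Define
$$r(x)_i=\theta(x_i)\Big/\sum_j\theta(x_j).$$
Every $x\in S^n$ has a positive and a negative coordinate. So $r$ is smooth, and the sets $\{x_i<0\}$ cover $S^n$. The map $r$ sends $\{x_i<0\}$ into the $i$-th facet $\Delta_i$.

Since $\langle r(x),x\rangle>0$, the composite of $r$ with radial projection from the barycentre is homotopic to the identity. Thus $r:S^n\to\partial\Delta$ has degree one, for the appropriate identification of the oriented sphere. Choose a fundamental cycle $z$ subordinate to the above cover.

Let $C'=\sum_iC_*(\Delta_i)$ be the complex generated by smooth simplices lying in a facet. All nonempty intersections of facets are convex, so by Mayer–Vietoris $C'$ computes $H_*(\partial\Delta)$. If $\iota$ is the identity simplex of $\Delta$, it follows that
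$$r_*z-\partial\iota=\sum_i\partial c_i,\qquad c_i\in C_{n+1}(\Delta_i).\tag{8}$$
Each $c_i$ lies in the $n$-manifold $U\cap\{x_i=0\}$. Hence (T) gives $\chi(\partial\sigma)=h(\sigma\circ r)$.

Write $\sigma^*\omega=d\alpha$ on $U$, and contract $r$ linearly to a point. By (3), Stokes' theorem and (8),
$$h(\sigma\circ r)=\int_{S^n}r^*\alpha=\int_{\partial\iota}\alpha=\int_\sigma\omega\pmod{\mathbb Z}.\qquad\square$$

**Proof of (b).** A form of positive degree is determined by its integrals over simplices modulo $\mathbb Z$. So (a) identifies the last term of $K_n(M)$ with
$$\{(k,\omega)\in C^n(M;\mathbb T)\times\Omega_{\rm cl}^{n+1}(M):\ \delta k=\omega\bmod\mathbb Z\}.$$
Let $\mathcal E(M)$ be the Dold–Kan space of $C^0(M;\mathbb T)\to\dots\to C^n(M;\mathbb T)\to Z^{n+1}(M;\mathbb T)$. This is the stack $M\mapsto\operatorname{Map}(M,K(\mathbb T^\delta,n+1))$, where $\mathbb T^\delta$ is the discrete group. The description above says that
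$$\mathcal K_n\to\Omega^{n+1}_{\rm cl}\to\mathcal E\tag{9}$$
is a homotopy fibre sequence on each manifold. Homotopy limits of stacks are stacks, so $\mathcal K_n$ is a stack.

Integration modulo $\mathbb Z$ is a natural chain map from the Deligne complex to $K_n$. On $\mathbb R^d$ both complexes have cohomology $\mathbb T$ in degree $0$, $\Omega_{\rm cl}^{n+1}(\mathbb R^d)$ in degree $n$, and zero elsewhere. This follows from the Poincaré lemma and (9). The map induces the identity on these groups. It is thus a local equivalence of $n$-truncated presheaves, and it induces $\mathbf B^n_\nabla\mathbb T\simeq\mathcal K_n$. $\square$

For $n=1$, the assignment $(c,k,\omega)\mapsto k\bmod\mathbb Z$ defines a functor $\mathcal{DC}^2_2\to\mathcal K_1$, sending a morphism $[(b,g,0)]$ to $-g\bmod\mathbb Z$. It is bijective on isomorphism classes by (a), and on the automorphism groups $H^0(M;\mathbb T)$. So Theorem A contains the theorem of [LM].

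We use the following results of [BBP, §1]. For any stack $X$ and manifold $M$, the set $[M,BX]$ is naturally the set of concordance classes of maps $M\to X$. Also, $X\mapsto BX$ is left adjoint to the constant-stack functor. Mapping $X$ into (9), and using that $\mathbb T$ is divisible, therefore gives the exact sequence
$$0\to\operatorname{Hom}(H_n(BX),\mathbb T)\to\hat H^{n+1}(X)\to\Omega^{n+1}_{\rm cl}(X)\to\operatorname{Hom}(H_{n+1}(BX),\mathbb T).\tag{10}$$

## 4. Proof of Theorem B

A local action on $X$ is the same as a compatible family of local actions on the manifolds $M\to X$. For (a) and (b) it therefore suffices to work on a manifold $M$, naturally in $M$. Taking $Y=A'=B'=\emptyset$ in (2) shows that $h$ is additive under disjoint union.

### Proof of (a)

Let $\Sigma$ be connected. By Theorem C(a), $h(\Sigma,-)$ is thin-invariant. We check that it is disc-local.

Given $\phi,\phi',\tilde\phi,\tilde\phi'$, choose a closed disc $D'\subset D$ whose interior contains the support of the modification. Choose a smooth map $\kappa:\Sigma\to\Sigma$, homotopic to the identity, which collapses a bicollar of $\partial D'$ onto $\partial D'$ and preserves the two closed sides. Precomposition with $\kappa$ changes each map by a thin homotopy. The four resulting maps are constant in the collar direction, and (2) is the required identity.

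Theorem C(b) now gives a closed form $\omega_\Sigma$. To compare it with $\omega_{\Sigma'}$, embed an oriented disc $D^n$ in both manifolds. Let $u_t:D^n\to M$ be a family equal to a fixed point $m$ near $\partial D^n$, and extend it by $m$. By (2),
$$h(\Sigma,u_t)-h(\Sigma,u_0)=h(\Sigma',u_t)-h(\Sigma',u_0).$$
Differentiating gives $\int_{D^n}(\omega_\Sigma-\omega_{\Sigma'})(v,du_0\,\cdot,\dots,du_0\,\cdot)=0$ for every $v$ supported in the interior. The 1-jet of $u_0$ at the centre is arbitrary, so $\omega_\Sigma=\omega_{\Sigma'}$.

Additivity gives (3) for disconnected $\Sigma$. Uniqueness makes $\omega$ natural in $M$, so it defines a form on $X$. $\square$

### Proof of (b)

Let $c:M\to M$ send each component to one of its points, and put $h_0(\Sigma,\phi)=h(\Sigma,c\circ\phi)$. This is a local action with zero curvature. A path of constant maps is a thin homotopy. So $h_0$ is independent of $c$, is natural in $M$, and depends only on the stated data.

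The action $\tilde h=h-h_0$ is reduced and has curvature $\omega$. An action of both types is zero, so the decomposition is unique.

To prove (4) we use a handle argument, as in the theory of cut-and-paste invariants [KKNO]. For an oriented bordism $W$ from $\Sigma$ to $\Sigma'$ and $F:W\to M$, put
$$\operatorname{def}(W,F)=\tilde h(\Sigma',F)-\tilde h(\Sigma,F)-\int_WF^*\omega\in\mathbb T.$$
This is additive under composition of bordisms. It is invariant under all homotopies of $F$, by (3), Stokes' theorem and $d\omega=0$. By Morse theory it suffices to show that it vanishes when $W$ has exactly one critical point, of index $k$ say.

In that case [Mi, §3] we have $\Sigma=A\cup B$ and $\Sigma'=A'\cup B$, where
$$A=S^{k-1}\times D^{n-k+1},\qquad A'=D^k\times S^{n-k},\qquad S^{-1}=\emptyset.$$
Moreover $W=Q\cup([0,1]\times B)$, where $Q$ is contractible, contains $A$ and $A'$, and meets $[0,1]\times B$ in $[0,1]\times\partial B$.

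First homotope $F$ to be a constant $m$ on $Q$. Then contract the interval, so that $F(t,b)=f(b)$ on $[0,1]\times B$. Finally homotope $f$, relative to $\partial B$, to a smooth map equal to $m$ near $\partial B$. The resulting $F$ is smooth, and by smooth approximation it is smoothly homotopic to the original map.

Now $F$ has rank at most $n$, so $F^*\omega=0$. Apply (2) with $A,A'$ mapped to $m$, and with the two maps $f$ and $m$ on $B$. We obtain
$$\tilde h(\Sigma',F)-\tilde h(\Sigma,F)=\tilde h(\Sigma',m)-\tilde h(\Sigma,m)=0.\qquad\square$$

### Two lemmas

**Lemma 3.** *Let $h(\Sigma,x)$ be invariant and additive under disjoint union. If $h$ satisfies the boundary formula (4) for some $\omega\in\Omega_{\rm cl}^{n+1}(X)$, then it is a local action with curvature $\omega$.*

*Proof.* Cylinders give $h(-\Sigma,x)=-h(\Sigma,x)$ and then (3). Smoothness follows from (3).

For (2), start with the cylinder on $(A\cup B)\sqcup(A'\cup B')$. At its top, attach $Y\times[-1,1]^2$ along the two bicollars of $Y$, compatibly with orientations, and round the corners. The result is a bordism to $(A\cup B')\sqcup(A'\cup B)$. Extend the map constantly along the cylinder, and by $Y\to M$ on the new piece. This extension has rank at most $n$, so (4) gives (2). $\square$

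**Lemma 4.** *Let $E_k$ be $H_k$ or $MSO_k$. Then*
$$\operatorname*{colim}_{(M,x)}E_k(M)\cong E_k(BX).$$
*The colimit is over manifolds $M$ with an isomorphism class of maps $x:M\to X$.*

*Proof.* A class in $E_k(BX)$ comes from a finite complex. That complex is homotopy equivalent to an open subset $M$ of Euclidean space. By [BBP], the map $M\to BX$ is induced by some $x:M\to X$. This proves surjectivity.

Using disjoint unions, represent an element of the colimit by one triple $(M,x,a)$ with $a\in E_k(M)$. After shrinking $M$, we may assume it has the homotopy type of a finite complex. Suppose $x_*a=0$. Then $M\to BX$ factors up to homotopy through a finite complex in which $a$ dies.

As before, we obtain a smooth map $f:M\to M'$ and $x':M'\to X$ such that $f_*a=0$ and $x'\circ f$ is concordant to $x$. A concordance is a map $M\times\mathbb R\to X$, and the two inclusions of $M$ into $M\times\mathbb R$ agree on $E_k$. So in the colimit
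$$(M,x,a)=(M,x'\circ f,a)=(M',x',0)=0.\qquad\square$$

### Proof of (c)

By (4) and Lemma 3, the reduced actions with zero curvature are the compatible families of homomorphisms $MSO_n(M)\to\mathbb T$ that vanish on locally constant maps. Every component of $BX$ contains a point of $X$. So by Lemma 4 these families form $\operatorname{Hom}(\overline{MSO}_n(BX),\mathbb T)$.

Lemma 4 also shows that the period map is well defined. Applying (4) to closed $W$ shows that the periods of a curvature form are integers.

Conversely, let $\omega\in\Omega^{n+1}_{\rm cl}(X)$ have integral periods on all closed oriented $(n+1)$-manifolds over $X$. The isomorphism classes of pairs $(\Sigma,x)$ form the free commutative monoid on the connected ones. Let $\Lambda$ be its group completion. Let $\Lambda_\partial\subset\Lambda$ be the submonoid of pairs isomorphic to the boundary of some $F:W\to M\to X$. On $\Lambda_\partial$ define
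$$h(\partial W,F)=\int_WF^*\omega\bmod\mathbb Z.$$

We check that this is well defined. Take two fillings $(W_i,F_i)$ of $(\Sigma,x)$. Collapse collars to make each $F_i$ constant in the collar direction. This does not change the integrals. The closed manifold $V=W_1\cup_\Sigma(-W_2)$ is covered by open neighbourhoods of $W_1$ and $W_2$ that meet in a bicollar of $\Sigma$. On that bicollar both maps to $X$ are isomorphic to the pullback of $x$. Since $X$ is a stack, they glue to a map $V\to X$. The two integrals differ by $\int_V\omega\in\mathbb Z$.

The function $h$ is additive on $\Lambda_\partial$, so it extends to the subgroup that $\Lambda_\partial$ generates. Since $\mathbb T$ is divisible, it extends further to $\Lambda$. By Lemma 3 the extension is a local action with curvature $\omega$. Its reduced part has the same curvature. $\square$

### Proof of (d)

The holonomy of a class in $\hat H^{n+1}(X)$ on $(\Sigma,x)$ is the value of the pulled-back character on $[\Sigma]$. By (1) and Lemma 3 this is a local action. It is reduced because $\hat H^{n+1}(\mathrm{pt})=0$. By naturality, holonomy maps (10) to the sequence in (c). The map is the identity on forms, and on the outer terms it is dual to $MSO_*\to H_*$.

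We have $MSO_q(\mathrm{pt})=0$ for $q=1,2,3$. In the Atiyah–Hirzebruch spectral sequence the column $H_0(BX;MSO_*(\mathrm{pt}))$ splits off. Consequently, for $1\le n\le4$:

* $\overline{MSO}_n(BX)\to H_n(BX)$ is an isomorphism;
* $MSO_{n+1}(BX)\to H_{n+1}(BX)$ is surjective.

So holonomy is an isomorphism on the kernels of the two curvature maps, and these maps have the same image. Hence holonomy is an isomorphism.

Now let $n\ge5$ and $X=S^{n-4}$. Then (10) gives $\hat H^{n+1}(X)=0$. But $\overline{MSO}_n(X)\cong MSO_4(\mathrm{pt})\cong\mathbb Z$, so (c) gives $\operatorname{Act}_n(X)\cong\mathbb T$. These actions are the multiples of the signature of a regular fibre of $\Sigma\to S^{n-4}$. $\square$

## 5. Two applications

Every class in $H^4(BG;\mathbb Z)$ defines a Chern–Simons action [CS, DW]. Theorem B shows that there are no other reduced local actions, without assuming a Lagrangian.

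**Corollary 5.** *Let $G$ be a compact Lie group. Every reduced local action on closed oriented 3-manifolds with a principal $G$-connection is the Chern–Simons action of a unique class in $H^4(BG;\mathbb Z)$.*

*Proof.* Let $X$ be the stack of $G$-connections, so that $BX\simeq BG$. By Freed and Hopkins [FH], the forms on $X$ are exactly the Chern–Weil forms. Hence $\Omega^4_{\rm cl}(X)\cong H^4(BG;\mathbb R)$. Theorem B(d) and (10) give the exact sequence
$$0\to H^3(BG;\mathbb T)\to\operatorname{Act}_3(X)\to H^4(BG;\mathbb R)\to H^4(BG;\mathbb T).$$
Since $H^3(BG;\mathbb R)=0$, the Bockstein sequence has the same form, with $H^4(BG;\mathbb Z)$ in place of $\operatorname{Act}_3(X)$. The Cheeger–Simons character of an integral class has that class as its characteristic class, and the Chern–Weil form as its curvature [CS]. It therefore maps the Bockstein sequence to the displayed one, up to sign on the first term. The five lemma finishes the proof. $\square$

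Theorem C(a) needs no locality, so it also gives a nonabelian prequantization theorem. This is a smooth version of Giles's reconstruction from Wilson loops [Gi], with no hypothesis on backtracking or thin homotopy.

**Corollary 6.** *Let $M$ be connected, with base point $m$. Let $w:C^\infty(S^1,M)\to\mathbb C$ be smooth, invariant under orientation-preserving diffeomorphisms, and equal to an integer $N\ge1$ on constant loops. Suppose that*
$$\sum_{\pi\in S_{N+1}}\operatorname{sgn}(\pi)\prod_{\text{cycles }(i_1\dots i_k)\text{ of }\pi}w(\gamma_{i_1}\cdots\gamma_{i_k})=0$$
*for all loops $\gamma_0,\dots,\gamma_N$ that equal $m$ near the base point of $S^1$. Then $w$ is the trace of the holonomy of a rank $N$ complex vector bundle with connection whose holonomy representation is semisimple. This bundle with connection is unique up to isomorphism.*

*Proof.* By Theorem C(a), $w$ descends to the group $\Pi$ of thin homotopy classes of such based loops. It is a central function on $\Pi$, by rotation invariance. Taylor's theorem [Ta, Theorem 1] says that a central function satisfying the displayed identity, with value $N$ at $1$, is the trace of a semisimple representation $\varrho:\Pi\to GL_N(\mathbb C)$. This representation is unique up to conjugacy.

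The algebra spanned by $\varrho(\Pi)$ is semisimple, so its trace form is nondegenerate. Choose a basis $\varrho(\eta_j)$ of this algebra. The entries of $\varrho(\gamma)$ are then fixed linear combinations of the numbers $w(\gamma\eta_j)$. Hence $\varrho$ is smooth in smooth families of loops.

By [Ba, CP], holonomy is a bijection from isomorphism classes of bundles with connection to conjugacy classes of such smooth homomorphisms. Finally, every free loop is thin homotopic to a based one. So $w$ equals the trace of the holonomy on all loops. $\square$

## 6. The hypotheses of Theorem C

*Smoothness is needed at degenerate maps.* The volume $\int_\Sigma|\Lambda^nd\phi|$ is invariant, disc-local, continuous, and smooth on immersions. It is not thin-invariant when $\dim M\ge n$.

*Locality is needed in (b).* If $\alpha\in\Omega^n(M)$ is not closed, then $(\int_\Sigma\phi^*\alpha)^2$ is smooth and invariant. Its variational derivative at a point is not determined by the germ of $\phi$ there, so it has no curvature form.

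*Invariance under isometries is not enough.* Let $\beta\in C^\infty(\mathbb R)$ be nonzero and vanish near $0$. The function $\phi\mapsto\sum_{\phi(t)=0}\beta(\phi'(t))$ on $C^\infty(S^1,\mathbb R)$ is smooth, disc-local and rotation-invariant. Its differential is supported at finitely many points and is not always zero, so even Lemma 1 fails.
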